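\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\1}{\mathbf 1}
\newcommand{\cac}{\mathcal C}
\newcommand{\cd}{\mathcal D}
\newcommand{\cf}{\mathcal F}
\newcommand{\cg}{\mathcal G}
\newcommand{\ch}{\mathcal H}
\newcommand{\ci}{\mathcal I}
\newcommand{\ck}{\mathcal K}
\newcommand{\cR}{\mathcal R}
\newcommand{\fc}{\mathfrak c}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\ep}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\jb}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
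\newtheorem{remark}[theorem]{Remark}

\title[The second-order term of a fractional wave equation]{Exact threshold and optimal regularity for the second-order term of stochastic wave equations with fractional noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent
{\bf Abstract.} We study the renormalized second-order term of a nonlinear wave equation on $\R^d$ driven by a space-time fractional noise, for every $d\ge1$ and every Hurst index $H\in(0,1)^{d+1}$. This term exists if and only if $H_0+\sum_{i\ge1}\min(H_i,\frac34)>\frac{3d}4-\frac12$, and we determine exactly the Sobolev spaces in which its approximations converge. When the condition fails, the rescaled approximations converge in law to an explicit Gaussian field, again in an optimal range of spaces. These results give a sharp form to a theorem of Deya \cite{De3}. We also show that the divergence, which no deterministic counterterm can remove from the second-order term, can be removed from the solution itself.

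\section{Introduction}

This paper is concerned with the first nonlinear term in the expansion of the model
\begin{equation}\label{model}
\partial_t^2u=\Delta u+f(u)+\sigma(u)\dot B,\qquad u_0=(\partial_tu)_0=0,\qquad t\ge0,\ x\in\R^d,
\end{equation}
where $f''(0)\sigma(0)\ne0$ and $\dot B$ is a fractional noise of index $H=(H_0,\dots,H_d)\in(0,1)^{d+1}$. If $\cg$ is the wave kernel, a formal iteration of \eqref{model} produces the two processes
$$\Psi=\cg*[\1_{\R_+}\dot B],\qquad Y=\cg*\big[\1_{\R_+}(\Psi^2-\E\Psi^2)\big].$$
The first one always exists \cite{De1}, and it has every spatial regularity below $-\al$, where
$$\al:=d-\tfrac12-(H_0+H_+),\qquad H_+:=H_1+\dots+H_d .$$
The second one is an input of the solution theories in \cite{De2,GKO,OO}, and it may fail to exist. In terms of the smooth approximations $Y^n$ recalled in Section \ref{sec:setting}, Deya obtained the following result.

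\begin{theorem}[\cite{De3}]\label{thm:deya}
Assume that $H_i<\frac34$ for $i=1,\dots,d$.

\noindent$(i)$ If $H_0+H_+>\frac{3d}4-\frac12$, then $Y^n$ converges almost surely, as a continuous function of time, in the weighted Sobolev space $\ch^s_w$. Here $s<1-\al$ if $\al<0$, and $s<1-2\max(\al,\frac{d-1}4)$ if $\al\ge0$.

\noindent$(ii)$ Otherwise, $\E\jb{Y^n,\Phi}^2\to\infty$ for some test functions $\Phi$. This persists under any Wick-type renormalization, that is, when $\E(\Psi^n)^2$ is replaced by any deterministic function $c_n$.
\end{theorem}

Four questions arise from this statement.

\smallskip
\noindent$(\mathfrak a)$ \emph{What is the true regularity of $Y$?} The exponents above count one derivative for $\cg$ and make no use of the time oscillations of $\Psi^2$. On the torus, and for isotropic noises that are white in time, these oscillations are known to help. Gubinelli, Koch and Oh \cite[Proposition 1.6]{GKO} found an extra half derivative for the white noise on $\mathbb T^3$. Oh and Okamoto \cite[Proposition 1.4]{OO} reached the exponent $1-2\al+\min(\al,\frac14)$ on $\mathbb T^2$. They also discussed the sharpness of their computation, and the largest gain that is possible on $\mathbb T^d$ (see \cite[Remark 1.5]{OO}).

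\smallskip
\noindent$(\mathfrak b)$ \emph{Where is the threshold when some $H_i$ is at least $\frac34$?} The spatial spectral density is then no longer locally square integrable. A remark in \cite{De3} predicts that the condition must change, and leaves its form open.

\smallskip
\noindent$(\mathfrak c)$ \emph{How does $Y^n$ diverge?} Following Hairer's work on variance blowup \cite{Ha}, Li, Li, Liu, Oh and Tzvetkov \cite{LLLOT} have shown that on $\mathbb T^2$ the rescaled second iterate has a Gaussian limit. They deduce a limit theorem for the equation. Higher dimensions are raised as a problem in \cite[Remark 2.6]{OT}.

\smallskip
\noindent$(\mathfrak d)$ \emph{Does item $(ii)$ pass to the equation?} One would like to conclude that, below the threshold, the solutions of the renormalized equation diverge for every choice of $(c_n)$.

\smallskip
We answer $(\mathfrak a)$, $(\mathfrak b)$ and $(\mathfrak c)$ for all $d$ and all $H$, and we show that the answer to $(\mathfrak d)$ is negative.

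\section{Main result}

\subsection{Setting and notations}\label{sec:setting}
We keep the framework of \cite{De3}. Write $\jb x=(1+|x|^2)^{1/2}$ and
$$a_i:=2-2H_i\quad(1\le i\le d),\qquad A:=a_1+\dots+a_d,\qquad b:=1+2H_0,$$
so that $2\al=A-b$. The noise is the centered Gaussian distribution with $\E\jb{\dot B,\Phi}^2=\int|\cf\Phi|^2d\mu_H$, where
$$\mu_H=\mu_0\otimes\mu,\qquad\mu_0(d\xi)=|\xi|^{1-2H_0}d\xi,\qquad\mu(d\eta)=\prod_{i=1}^d|\eta_i|^{a_i-1}d\eta .$$
In polar coordinates $\eta=r\om$, we have $\mu=r^{A-1}dr\,\nu(d\om)$ for a finite even measure $\nu$ on $\mathbb S^{d-1}$.

A weight is a positive function $w\in L^1(\R^d)$. The space $\ch^s_w$ is normed by $\|\jb\nabla^su\|_{L^2(w\,dx)}$, and $\ch^s$ is the usual Sobolev space. We say that a distribution $u$ is \emph{nowhere $\ch^s$} if $\vp u\notin\ch^s$ for every non-zero $\vp\in\cd(\R^d)$. It is enough to check this for a suitable countable family of cut-offs $\vp$.

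A mollifier is a smooth function $\rho\ge0$ on $\R^{d+1}$ with integral $1$ and Lipschitz Fourier transform. Set $\dot B^n=2^{n(d+1)}\rho(2^n\cdot)*\dot B$ and $S_t(r)=\sin(tr)/r$. For $t\ge0$, the kernels $\cg_t$ and $\cg^n_t$ act as the Fourier multipliers $S_t(|\eta|)$ and $\1_{\{|\eta|\le n\}}S_t(|\eta|)$, and both vanish for $t<0$. The approximations under study are
$$\Psi^n:=\cg^n*[\1_{\R_+}\dot B^n],\qquad Y^n:=\cg^n*\big[\1_{\R_+}\big((\Psi^n)^2-\E(\Psi^n)^2\big)\big].$$
Any other Wick-type renormalization replaces $Y^n$ by $Y^n-\fc_n$, with $\fc_n$ deterministic.

\subsection{Main result}
We relabel the space coordinates so that $H_1=\min_{1\le i\le d}H_i$, and we define
$$D:=\sum_{i=2}^d\min(1,4-4H_i),\qquad\ell:=\#\{i\ge2:H_i=\tfrac34\},\qquad\be:=\min\Big(1,\frac D4\Big).$$
The number $D$ is the correlation dimension of $\nu$ (Lemma \ref{lem:angle}). It equals $d-1$ when $H_1,\dots,H_d\le\frac34$. Our threshold condition is
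\begin{equation}\label{cond}
H_0+\sum_{i=1}^d\min\Big(H_i,\frac34\Big)>\frac{3d}4-\frac12,\qquad\text{or equivalently}\qquad\al<\frac{D+1}4 .
\end{equation}
(The two inequalities are identical if $H_1\le\frac34$, and both hold if $H_1\ge\frac34$.) The critical regularity is
\begin{equation}\label{sstar}
s_*:=1-2\bar\al+\min\Big(\bar\al,\frac D4,1\Big),\qquad\text{where }\bar\al:=\min\Big(\al,\frac{D+1}4\Big).
\end{equation}

When \eqref{cond} fails, we have $s_*=\frac{1-D}2+\be$, and the set $J:=\{1\le i\le d:H_i<\frac34\}$ contains $1$. The divergence is then described by the sequence
$$v_n:=\int_2^nr^{4\al-D-2}(\log r)^\ell\,dr\longrightarrow\infty$$
and by the following field. We write $\hat\Phi(t,\la)=\int\Phi(t,x)e^{i\la\cdot x}dx$.

\begin{definition}\label{def:Z}
Assume that \eqref{cond} fails. Let $\nu_*$ be the finite measure with density $\prod_{i\in J}|\om_i|^{2-4H_i}$ on the unit sphere of $\R^J\subset\R^d$, and let $\mu_*(d\la)=\prod_{i\notin J}|\la_i|^{3-4H_i}d\la$ on $\R^d$. We set $Z:=\cg*\zeta$, where $\zeta$ is the centered Gaussian field on $\R_+\times\R^d$, independent of $\dot B$, such that
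$$\E\jb{\zeta,\Phi}^2=\iint\nu_*(d\om)\mu_*(d\la)\iint_{\R_+^2}\hat\Phi(u,\la)\overline{\hat\Phi(v,\la)}\,(u\wedge v)^2\cos\big((u-v)\,\om\cdot\la\big)\,du\,dv .$$
\end{definition}

\begin{theorem}\label{thm:main}
Fix $d\ge1$, $H\in(0,1)^{d+1}$, $T>0$, a weight $w$ and a mollifier $\rho$.

\smallskip\noindent Suppose first that \eqref{cond} holds.

\smallskip
\noindent$(i\text{-}a)$ For every $s<s_*$, the sequence $Y^n$ converges in $\cac([0,T];\ch^s_w)$, almost surely and in all moments. Its limit $Y$ does not depend on $\rho$.

\smallskip
\noindent$(i\text{-}b)$ Let $t>0$ and $s\ge s_*$. For any deterministic $\fc_n\in\ch^s_w$, one has $\|Y^n_t-\fc_n\|_{\ch^s_w}\to\infty$ in probability. Moreover, $Y_t$ is almost surely nowhere $\ch^{s_*}$.

\smallskip\noindent Suppose now that \eqref{cond} fails. Then there is a constant $c_H>0$ with the following properties.

\smallskip
\noindent$(ii\text{-}a)$ For every non-zero $\Phi\in\cd(\R_+\times\R^d)$,
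\begin{equation}\label{varlim}
v_n^{-1}\,\E\jb{Y^n,\Phi}^2\longrightarrow c_H^2\,\E\jb{Z,\Phi}^2\in(0,\infty),
\end{equation}
and $|\jb{Y^n-\fc_n,\Phi}|\to\infty$ in probability for any deterministic distributions $\fc_n$.

\smallskip
\noindent$(ii\text{-}b)$ For every $s<s_*$, the sequence $v_n^{-1/2}Y^n$ converges in law to $c_HZ$ in $\cac([0,T];\ch^s_w)$, jointly with any finite family of variables $\jb{\dot B,\Phi_j}$. For each $t>0$, $Z_t$ is almost surely nowhere $\ch^{s_*}$.
\end{theorem}

Let us go back to the questions of the introduction.

\smallskip
\noindent$(\mathfrak a)$ In the setting of Theorem \ref{thm:deya} with $\al\ge0$, we gain at least $\min(1,\frac{d-1}4)$ derivatives. For the white noise in dimensions $2$ and $3$, the exponents $\frac12$ and $0$ become $1$ and $\frac12$, in agreement with \cite{OO,GKO}. By $(i\text{-}b)$, no further gain is possible for any $H$, even at the endpoint.

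\smallskip
\noindent$(\mathfrak b)$ A spatial index only counts up to the value $\frac34$. For instance, $H=(0.1,0.1,0.9)$ satisfies $H_0+H_+>\frac{3d}4-\frac12$ with $d=2$, and yet $Y$ does not exist.

\smallskip
\noindent$(\mathfrak c)$ The divergence holds in probability, against every non-zero test function, and at the exact rate $\sqrt{v_n}$. When $d=2$ and $H_1=H_2=\frac12$, the average over $\om$ in Definition \ref{def:Z} is the Bessel function found in \cite{LLLOT}. In general, $\zeta$ is fractional in space with indexes $\max(\frac12,2H_i-1)$. These are the exponents of the classical limit theorems for squares of Gaussian sequences \cite{BM,DM}.

\smallskip
\noindent$(\mathfrak d)$ The next statement applies to every $H$, however rough the noise.

\begin{proposition}\label{prop:nonlin}
Let $d\ge1$ and $H\in(0,1)^{d+1}$, and let $\rho$ be compactly supported. There are smooth deterministic functions $c_n:\R_+\to\R$ such that, with probability tending to $1$, the problem
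\begin{equation}\label{renorm}
\partial_t^2u^n=\Delta u^n+(u^n)^2-c_n(t)+\dot B^n,\qquad u^n_0=(\partial_tu^n)_0=0,
\end{equation}
has a smooth solution on the cone $\{t\ge0,\ t+|x|\le n\}$, and such that $\jb{u^n,\Phi}\to\jb{\Psi,\Phi}$ in probability for every $\Phi\in\cd(\R_+\times\R^d)$.
\end{proposition}

\begin{remark}
These counterterms oscillate violently and erase the nonlinearity, so they do not provide a useful interpretation of \eqref{model}. They show that a divergence theorem for the solutions, in the sense of distributions, has to restrict $(c_n)$. We do not prove well-posedness or ill-posedness of \eqref{renorm} for the standard Wick counterterm.
\end{remark}

\begin{remark}
As in \cite{GKO,OO}, the extra smoothing comes from the fact that two waves only resonate when their frequencies are almost parallel. The fractional noise adds two difficulties. The measure $\nu$ may concentrate near coordinate subspaces, which is why $D$ replaces $d-1$. Besides, for $H_0>\frac12$ the singularity of $\mu_0$ at the origin strengthens certain interactions between transversal frequencies. These are controlled in Lemma \ref{lem:orth}.
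\end{remark}

After the preliminaries below, parts $(i)$ and $(ii)$ of Theorem \ref{thm:main} are proved in Sections \ref{sec:above} and \ref{sec:below}. Proposition \ref{prop:nonlin} is proved in the appendix. Implicit constants never depend on $n$ or on the frequencies.

\subsection{Chaos and covariance formulae}
For two frequencies $p=(\xi,\eta)$ and $p'=(\xi',\eta')$, we always write
$$\eta=r\om,\qquad\eta'=r'\om',\qquad\la=\eta+\eta',\qquad k=|\la|.$$
Let $I_1,I_2$ be the Wiener--It\^o integrals for the random spectral measure of $\dot B$ (see \cite{Ma}). We denote the norm of $L^2(\mu_H^{\otimes2})$ by $\|\cdot\|$, so that $\E|I_2(\ck)|^2=2\|\ck\|^2$ for symmetric $\ck$. Define
$$\ga_t(\xi,r):=\int_0^tS_{t-u}(r)e^{i\xi u}du,\qquad\Gamma_t:=\int_0^tS_{t-u}(k)\,\ga_u(\xi,r)\,\ga_u(\xi',r')\,du .$$
Then $\Psi^n(t,x)=I_1\big(e^{i\eta\cdot x}\1_{\{r\le n\}}\cf\rho(2^{-n}p)\ga_t(\xi,r)\big)$, and the product formula gives
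\begin{equation}\label{chaos}
Y^n(t,x)=I_2\big(e^{i\la\cdot x}m_n\Gamma_t\big),\qquad m_n:=\chi_n\,\cf\rho(2^{-n}p)\cf\rho(2^{-n}p'),\qquad\chi_n:=\1_{\{r,r',k\le n\}}.
\end{equation}
With $e_u(x):=\int_0^ue^{ixv}dv$, one has
\begin{equation}\label{gamma}
2ir\,\ga_u(\xi,r)=e^{iru}e_u(\xi-r)-e^{-iru}e_u(\xi+r).
\end{equation}
In particular,
\begin{equation}\label{gamma+}
2ir\,\ga_u(\xi,r)=e^{iru}e_u(\xi-r)+O(1/r)\qquad\text{if }\xi\ge0 .
\end{equation}

\begin{lemma}\label{lem:lin}
Set $g(\xi,r):=\jb r^{-1}\jb{|\xi|-r}^{-1}$. The following holds uniformly in $u,v\in[0,T]$.

\noindent$(1)$ One has $|\ga_u(\xi,r)|\lesssim g(\xi,r)\lesssim\jb\xi^{-1}$ and $\int g^2d\mu_0\lesssim\jb r^{-b}$.

\noindent$(2)$ For $r\ge1$, one has $r^bg^2\mu_0(d\xi)\lesssim\big(\jb{|\xi|-r}^{-2}+q_r(\xi)\big)d\xi$, where $q_r\ge0$ satisfies
\begin{equation}\label{q}
\int q_r(\xi)\,d\xi\lesssim\frac1r,\qquad\int\frac{q_r(\xi)}{\jb{\xi-x}^2}\,d\xi\lesssim\frac1{r\jb x}\quad(x\in\R).
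\end{equation}

\noindent$(3)$ As $r\to\infty$,
$$C_r(u,v):=\int\ga_u(\xi,r)\overline{\ga_v(\xi,r)}\,\mu_0(d\xi)=r^{-b}\big[\pi(u\wedge v)\cos(r(u-v))+O(r^{-1/2})\big].$$
\end{lemma}

\begin{proof}
The bound on $\ga_u$ follows from \eqref{gamma} if $r\ge1$, and from an integration by parts if $r\le1$. For $r\ge1$, the density of $r^bg^2\mu_0$ is comparable to $(|\xi|/r)^{1-2H_0}\jb{|\xi|-r}^{-2}$. Separating the region $r/2\le|\xi|\le2r$ from its complement, we can take
$$q_r(\xi)=r^{-2}(|\xi|/r)^{1-2H_0}(1+|\xi|/r)^{-2}.$$
Its mass is a multiple of $1/r$, and $q_r(\xi)\le1/(r|\xi|)$. For the second bound in \eqref{q}, use the mass when $|x|\le1$ or $|\xi|\le|x|/2$, and the pointwise bound otherwise. This proves $(2)$, and the integral bound in $(1)$ follows (it is immediate for $r\le1$).

By $(2)$, the region $||\xi|-r|>\sqrt r$ contributes $O(r^{-b-1/2})$ to $C_r$. For $|\xi-r|\le\sqrt r$, we use \eqref{gamma+}, the relation $|\xi|^{1-2H_0}=r^{1-2H_0}(1+O(r^{-1/2}))$ and the identity $\int e_u\overline{e_v}=2\pi(u\wedge v)$. This region thus contributes $r^{-b}[\frac\pi2(u\wedge v)e^{ir(u-v)}+O(r^{-1/2})]$. The region $|\xi+r|\le\sqrt r$ gives the complex conjugate.
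\end{proof}

All our upper bounds will go through the quantity
$$\Gamma^*:=\sup_{t\le T}\big(\jb k|\Gamma_t|+|\partial_t\Gamma_t|\big)\lesssim g(\xi,r)\,g(\xi',r').$$
Since $\cf\rho$ is bounded and Lipschitz, $|m_n-\chi_n|^2\lesssim\chi_n2^{-nH_0}(|p|+|p'|)^{H_0}$. Together with $\Gamma^*\lesssim\jb\xi^{-1}\jb{\xi'}^{-1}$, this shows that the mollifier is negligible: for every $s$, there is $C$ such that
\begin{equation}\label{moll}
\big\|\jb k^s(m_n-\chi_n)\Gamma^*\big\|^2\lesssim n^C2^{-nH_0}.
\end{equation}

Finally, we recall the Carbery--Wright inequality \cite[Theorem 8]{CW}. If $P$ is a non-zero polynomial of degree at most $4$ in independent Gaussian variables, then $\mathbb P(|P|\le\ep\,\E|P|)\le C\ep^{1/4}$, with $C$ absolute. By approximation, it has the following consequence.

\begin{lemma}\label{lem:cw}
Let $P_n\ge0$ belong to the sum of the Wiener chaoses of order at most $4$. If $\E P_n\to\infty$, then $P_n\to\infty$ in probability.
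\end{lemma}

\section{Above the threshold: proof of Theorem \ref{thm:main}, part $(i)$}\label{sec:above}

The estimates of the first two subsections hold for every $H$, and we will use them again in Section \ref{sec:below}.

\subsection{Integration over the time frequencies}
The resonance function is
$$\Omega:=\min_{\pm,\pm}|k\pm r\pm r'|=\min\big(r+r'-k,\ k-|r-r'|\big).$$
It satisfies $\Omega\le\min(r,r',k)$, and it is related to the angles through
\begin{equation}\label{angles}
(r+r')^2-k^2=rr'|\om-\om'|^2,\qquad k^2-(r-r')^2=rr'|\om+\om'|^2 .
\end{equation}

\begin{lemma}\label{lem:time}
One has $\iint(\Gamma^*)^2\mu_0(d\xi)\mu_0(d\xi')\lesssim\jb r^{-b}\jb{r'}^{-b}\,\cR$, where
$$\cR:=\frac1{\jb\Omega^2}+\frac1{\jb r\jb{k-r'}}+\frac1{\jb{r'}\jb{k-r}}.$$
\end{lemma}

\begin{proof}
If $\min(r,r',k)\le1$, then $\Omega\le1$ and Lemma \ref{lem:lin}$(1)$ suffices. Assume that $r,r',k\ge1$. In \eqref{gamma}, write $e_u(x)=(e^{ixu}-1)/(ix)$ when $|x|\ge1$, and leave $e_u(x)$ unchanged otherwise. This gives
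$$\ga_u(\xi,r)=g(\xi,r)\sum_{\tau\in\{r,-r,\xi\}}\phi_\tau(u)e^{i\tau u},$$
with amplitudes $\phi_\tau$ bounded in $\cac^1([0,T])$ uniformly in $(\xi,r)$. One integration by parts in $u$ yields
$$(\Gamma^*)^2\lesssim g(\xi,r)^2g(\xi',r')^2\sum_\pm\ \sum_{\tau\in\{r,-r,\xi\}}\ \sum_{\tau'\in\{r',-r',\xi'\}}\jb{\tau+\tau'\pm k}^{-2}.$$
Set $Q_r:=\sum_\pm(\delta_{\pm r}+\jb{\tau\mp r}^{-2}d\tau)$. By Lemma \ref{lem:lin}, the integral to be estimated is at most a constant times
$$r^{-b}(r')^{-b}\sum_\pm\iint\jb{\tau+\tau'\pm k}^{-2}\,(Q_r+q_r)(d\tau)\,(Q_{r'}+q_{r'})(d\tau').$$
We now use $\jb\cdot^{-2}*\jb\cdot^{-2}\lesssim\jb\cdot^{-2}$. The product $Q_r\otimes Q_{r'}$ contributes $O(\jb\Omega^{-2})$ to the double integral. By \eqref{q}, the two mixed products give the last two terms of $\cR$. The product $q_r\otimes q_{r'}$ has mass $O(1/(rr'))$, which is $O(\jb\Omega^{-2})$.
\end{proof}

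\subsection{Integration over the space frequencies}
Set $\Lambda(x):=\log^\ell(2+x)$.

\begin{lemma}\label{lem:angle}
For $0<\delta\le2$, one has $\Theta(\delta):=\nu\otimes\nu(|\om-\om'|\le\delta)\asymp\delta^D\Lambda(1/\delta)$. Consequently, for $R\ge1$ and $\ep>0$,
\begin{equation}\label{ang}
\iint_{|\om\pm\om'|\le\delta}\big\langle R\,\delta^{-2}|\om\pm\om'|^2\big\rangle^{-2}\,\nu(d\om)\nu(d\om')\lesssim\delta^D\Lambda(1/\delta)\,R^{-2\be+\ep}.
\end{equation}
\end{lemma}

\begin{proof}
For the first claim we may assume that $d\ge2$ and that $\delta$ is small. Two points at distance at most $\delta$ then lie in a common chart $\{|\om_i|\le\pm2\om_j\text{ for all }i\}$. The coordinates $y_i=\om_i/\om_j\in[-2,2]$, $i\ne j$, are bi-Lipschitz on this chart, and $\nu\asymp\prod_{i\ne j}|y_i|^{a_i-1}dy$ there. In one variable,
$$\iint_{[-2,2]^2}\1_{\{|y-y'|\le\delta\}}|yy'|^{a-1}dy\,dy'\asymp\delta^{2a}+\delta\int_\delta^1y^{2a-2}dy .$$
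This is of order $\delta$, $\delta\log(1/\delta)$ or $\delta^{2a}$ according as $a>\frac12$, $a=\frac12$ or $a<\frac12$. Since $a_1=\max_ia_i$, the product over $i\ne j$ has the largest order for $j=1$, and this order is $\delta^D\Lambda(1/\delta)$.

As $\nu$ is even, both integrals in \eqref{ang} are bounded by a constant times
$$\sum_{1\le2^j\le2\sqrt R}2^{-4j}\,\Theta\big(2^j\delta/\sqrt R\big)\lesssim\delta^D\Lambda(1/\delta)\Lambda(R)\,R^{-D/2}\sum_{1\le2^j\le2\sqrt R}2^{(D-4)j}.$$
It remains to recall that $2\be=\min(2,D/2)$.
\end{proof}

\begin{lemma}\label{lem:orth}
For $0<\ka<\min(1,A)$ and all $L,N>0$,
$$\iint_{r\le L,\ r'\le N}|k^2-(r')^2|^{-\ka}\,\mu(d\eta)\mu(d\eta')\lesssim(LN)^{A-\ka}.$$
\end{lemma}

\begin{proof}
Fix $\eta$, and split the domain of $\eta'$ into the boxes $Q=\prod_i\{\pm\eta'_i\in[y_i,2y_i]\}$, with $y_i\in2^{\mathbb Z}$ and $y_i\le N$. On each box, the density of $\mu$ is constant up to a bounded factor. The function $k^2-(r')^2=r^2+2\eta\cdot\eta'$ is affine in $\eta'_j$ with slope $2\eta_j$. As $\ka<1$, integrating first in $\eta_j'$ gives
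$$\int_Q|k^2-(r')^2|^{-\ka}\mu(d\eta')\lesssim(|\eta_j|y_j)^{-\ka}\mu(Q)\qquad\text{for every }j.$$
Take the geometric mean of these $d$ bounds with weights $a_j/A$, and sum over $Q$. The integral of the lemma is then at most a constant times
$$\prod_{j=1}^d\int_0^L\int_0^{2N}(\eta_j\eta_j')^{a_j(1-\ka/A)-1}d\eta'_j\,d\eta_j\lesssim(LN)^{A-\ka}.\qedhere$$
\end{proof}

For $N\in\{1,2,4,\dots\}$, let $E_N$ be the set of pairs $(p,p')$ such that $N\le\max(\jb r,\jb{r'})<2N$.

\begin{proposition}\label{prop:upper}
For every $s<s_*$, there is $\ep>0$ such that
$$\big\|\1_{E_N}\jb k^{s-1}\Gamma^*\big\|^2\lesssim\begin{cases}N^{-\ep}&\text{if \eqref{cond} holds,}\\ N^{4\al-D-1}\Lambda(N)&\text{if \eqref{cond} fails.}\end{cases}$$
\end{proposition}

\begin{proof}
By symmetry we may assume that $r\le r'$. For dyadic $1\le L\le N$ and $1\le M\le4N$, let $\cR_{L,M}$ be the integral of $\cR$ against $\mu\otimes\mu$ over the set
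$$\jb r\in[L,2L),\qquad\jb{r'}\in[N,2N),\qquad\jb k\in[M,2M).$$
By Lemma \ref{lem:time}, we have to bound $\sum_{L,M}M^{2s-2}(LN)^{-b}\cR_{L,M}$. Let $\ep>0$ be small.

\smallskip
\noindent\textbf{First case:} $M\ge N/8$. We claim that
\begin{equation}\label{blocka}
\cR_{L,M}\lesssim(LN)^AL^{-2\be+\ep}.
\end{equation}
This is clear for $L=1$, since $\cR\le3$. For $L\ge2$ we have $r\asymp L$ and $r'\asymp N$, and \eqref{angles} gives $\Omega\gtrsim L\min_\pm|\om\pm\om'|^2$. The first term of $\cR$ is thus covered by \eqref{ang}, with $\delta=2$ and $R=L$. For $0<\ka<\min(1,A)$, the other two terms are at most a constant times
$$L^{-1}N^\ka\big(|k^2-(r')^2|^{-\ka}+|k^2-r^2|^{-\ka}\big).$$
By Lemma \ref{lem:orth}, they contribute $O((LN)^AL^{-1-\ka})$. Since $D\le2A$, we have $1+\min(1,A)\ge2\be$, and \eqref{blocka} follows by taking $\ka$ close to $\min(1,A)$. Summing over $L$, we find that this case contributes at most a constant times
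\begin{equation}\label{suma}
N^{2s-2+2\al}\sum_{L\le N}L^{2\al-2\be+\ep}\lesssim N^{2s-2+4\al-2\min(\al,\be)+2\ep}.
\end{equation}

\noindent\textbf{Second case:} $M<N/8$. Now $L$, $r$, $r'$, $r-k$ and $r'-k$ are all comparable to $N$. Hence $\cR\lesssim\jb\Omega^{-2}$ and $\Omega=k-|r-r'|$. With $\delta:=4M/N$, we deduce from \eqref{angles} that
$$|r-r'|\le2M,\qquad|\om+\om'|\le\delta,\qquad\Omega\gtrsim M\delta^{-2}|\om+\om'|^2 .$$
The radial variables contribute $O(N^{2A-1}M)$, and the angular ones are estimated by \eqref{ang} with $R=M$. Thus $\cR_{L,M}\lesssim N^{2A}(M/N)^{D+1}\Lambda(N)M^{-2\be+\ep}$, and this case contributes at most a constant times
\begin{equation}\label{sumb}
N^{4\al-D-1}\Lambda(N)\sum_{M\le N}M^{2s-1+D-2\be+\ep}.
\end{equation}

If \eqref{cond} holds, then $s_*=1-2\al+\min(\al,\be)$. Both \eqref{suma} and \eqref{sumb} are then $O(N^{2(s-s_*)+3\ep}+N^{4\al-D-1+3\ep})$, which is $O(N^{-\ep})$ for small $\ep$. If \eqref{cond} fails, then $\al>\be$ and $2s_*=1-D+2\be$. The exponent in \eqref{suma} equals $4\al-D-1+2(s-s_*)+2\ep$, and the sum in \eqref{sumb} is bounded for small $\ep$.
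\end{proof}

\subsection{Situation $(i\text{-}a)$}\label{sec:ia}
Let $s<s_*$, and pick $\theta\in(0,1)$ with $s+\theta<s_*$. For $z=(t,x)$ and $z'=(t',x')$ in $[0,T]\times\R^d$,
\begin{equation}\label{incr}
\jb k^s\big|e^{i\la\cdot x}\Gamma_t-e^{i\la\cdot x'}\Gamma_{t'}\big|\lesssim|z-z'|^\theta\jb k^{s+\theta-1}\Gamma^*.
\end{equation}
By Proposition \ref{prop:upper}, we can define $Y$ through $\jb\nabla^sY(t,x):=I_2(e^{i\la\cdot x}\jb k^s\Gamma_t)$. This definition depends neither on $s$ nor on $\rho$. Set $X^n:=\jb\nabla^s(Y^n-Y)$. Since $\chi_n=1$ when $r,r'\le n/2$, it follows from \eqref{moll}, \eqref{incr} and Proposition \ref{prop:upper} that
$$\E|X^n(z)-X^n(z')|^2\lesssim n^{-\ep}|z-z'|^{2\theta}.$$
The field $X^n$ belongs to the second chaos and vanishes at $t=0$. By hypercontractivity and Kolmogorov's criterion, for every $q\ge2$ and uniformly over the unit cubes $Q\subset\R^d$,
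$$\E\sup_{[0,T]\times Q}|X^n|^q\lesssim n^{-q\ep/2}.$$
As $w\in L^1$, Minkowski's inequality gives $\E\sup_{t\le T}\|Y^n_t-Y_t\|^q_{\ch^s_w}\lesssim n^{-q\ep/2}$. Almost sure convergence follows from the Borel--Cantelli lemma, by taking $q$ large. Note that $\jb\nabla^sY^n$ also converges locally uniformly.

\subsection{Situation $(i\text{-}b)$}\label{sec:ib}
Each of the three terms in the minimum \eqref{sstar} comes from its own type of interaction.

\begin{proposition}\label{prop:lower}
If \eqref{cond} holds and $t>0$, then $\|\jb k^{s_*}\Gamma_t\|=\infty$.
\end{proposition}

\begin{proof}
Let $c:=\min(1,\frac1{3t})$ and let $N$ be large. In the three regions below, we impose $r\in[N,2N]$ and $|\xi-r|\le c$, and we will have $k\in[N/2,4N]$. By \eqref{gamma+},
\begin{equation}\label{low}
4kr|\Gamma_t|\ge|\ci_+|-|\ci_-|-\frac CN\sup_{u\le t}|\ga_u(\xi',r')|,\qquad\ci_\pm:=\int_0^te^{i(r\mp k)u}e_u(\xi-r)\ga_u(\xi',r')\,du .
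\end{equation}
The choice of $c$ will keep the phases in the main part of $\ci_+$ within $[-1,1]$. The oscillating terms gain a factor $1/N$ by integration by parts.

\smallskip
\noindent\textbf{First region:} $r'\le c$ and $|\xi'|\le c$. Then $|k-r|\le c$, and $S_y(r')\ge y/2$ for $0\le y\le t$. Writing $\ci_+$ as a triple integral, we get $\mathrm{Re}\,\ci_+\ge\cos(1)\,t^4/16$. The other terms in \eqref{low} are $O(N^{-1})$, so that $|\Gamma_t|\gtrsim N^{-2}$. The measure of the region is of order $N^{A+1-2H_0}=N^{2\al+2}$.

\smallskip
\noindent\textbf{Second region:} $r'\in[N,2N]$, $|\om-\om'|\le\sqrt{c/N}$ and $|\xi'-r'|\le c$. By \eqref{angles}, $0\le r+r'-k\le c$. By \eqref{gamma+},
$$2ir'\ci_+=\int_0^te^{i(r+r'-k)u}e_u(\xi-r)e_u(\xi'-r')\,du+O(N^{-1}),$$
and this integral has real part at least $\cos(1)\,t^3/3$. The other terms in \eqref{low} are $O(N^{-2})$, so that $|\Gamma_t|\gtrsim N^{-3}$. By Lemma \ref{lem:angle}, the measure of the region is $\gtrsim N^{4\al+4-D/2}$.

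\smallskip
\noindent\textbf{Third region} (for $d\ge2$): $r'\in[N,2N]$, $0\le\om\cdot\om'\le\frac12$ and $|\xi'-(k-r)|\le c$. Here $\Omega$, $\xi'$ and $r'\pm\xi'$ are all comparable to $N$. By \eqref{gamma},
$$\ga_u(\xi',r')=\frac{e^{i\xi'u}}{(r')^2-(\xi')^2}+c_+e^{ir'u}+c_-e^{-ir'u},$$
where $c_\pm=O(N^{-2})$ do not depend on $u$. Hence
$$\ci_+=\frac1{(r')^2-(\xi')^2}\int_0^te^{i(r-k+\xi')u}e_u(\xi-r)\,du+O(N^{-3}),$$
and this integral has real part at least $\cos(1)\,t^2/2$. The other terms in \eqref{low} are $O(N^{-3})$, so that $|\Gamma_t|\gtrsim N^{-4}$. The measure of the region is of order $N^{4\al+4}$.

\smallskip
Gathering the three regions, and recalling that $D=0$ if $d=1$, we obtain
$$\big\|\1_{\{N/2\le k\le4N\}}\Gamma_t\big\|^2\gtrsim N^{2\al-2}+N^{4\al-2-D/2}+\1_{\{d\ge2\}}N^{4\al-4}\ge N^{-2s_*}.$$
The conclusion follows by summing over $N=16^j$.
\end{proof}

Let $s\ge s_*$. Since $Y^n$ is centered, \eqref{chaos} and Fatou's lemma give
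$$\E\|Y^n_t-\fc_n\|_{\ch^s_w}^2\ge2\|w\|_{L^1}\big\|\jb k^sm_n\Gamma_t\big\|^2\longrightarrow\infty .$$
By Lemma \ref{lem:cw}, the divergence also holds in probability. Next, fix a non-zero $\vp\in\cd(\R^d)$ and set $P_R:=\int_{|y|\le R}\jb y^{2s_*}|\cf(\vp Y_t)(y)|^2dy$. By Peetre's inequality,
$$\lim_{R\to\infty}\E P_R=2\int|\Gamma_t|^2\Big(\int\jb y^{2s_*}|\cf\vp(y-\la)|^2dy\Big)d\mu_H^{\otimes2}\gtrsim\|\jb k^{s_*}\Gamma_t\|^2=\infty .$$
As $P_R$ increases with $R$, Lemma \ref{lem:cw} shows that $\|\vp Y_t\|_{\ch^{s_*}}=\infty$ almost surely. This completes the proof of part $(i)$.

\section{Below the threshold: proof of Theorem \ref{thm:main}, part $(ii)$}\label{sec:below}

In this section $4\al\ge D+1$. Summing Proposition \ref{prop:upper} over $N\le2n$, we get
\begin{equation}\label{vn}
\big\|\chi_n\jb k^{s-1}\Gamma^*\big\|^2\lesssim v_n\qquad\text{for every }s<s_*.
\end{equation}
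We allow any real test function $\Phi$ which is smooth, compactly supported in time and of Schwartz class in space, and we enlarge $T$ accordingly. By \eqref{chaos}, $\jb{Y^n,\Phi}=I_2(m_n\ck)$, where
$$\ck:=\int_0^\infty\hat\Phi(t,\la)\Gamma_t\,dt=\int_0^\infty h(u,\la)\ga_u(\xi,r)\ga_u(\xi',r')\,du,\qquad h(u,\la):=\int_u^\infty S_{t-u}(k)\hat\Phi(t,\la)\,dt .$$
Note that $|\ck|\lesssim\jb k^{-j}\Gamma^*$ for every $j$. As in \cite{LLLOT}, the limiting covariance will appear as an angular average of the non-oscillating part of $C_rC_{r'}$.

\subsection{Analysis of the variance}
We first identify the measure against which this average is taken.

\begin{lemma}\label{lem:measure}
There is $c_0=c_0(H)>0$ such that, for every continuous and compactly supported function $F$ on $\mathbb S^{d-1}\times\R^d$,
$$\frac1{v_n}\iint_{2\le r\le n}r^{-2b}F(\om,\la)\,\mu(d\eta)\mu(d\eta')\longrightarrow c_0\,\bar F,\qquad\text{where }\bar F:=\iint F\,d\nu_*\,d\mu_* .$$
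\end{lemma}

\begin{proof}
Consider first one coordinate. Let $\pi_R$ be the image of $|\eta\eta'|^{a-1}d\eta\,d\eta'$ under the map $(\eta,\eta')\mapsto(y,\la)=(\eta/R,\eta+\eta')$. We claim that, vaguely on $\R^2$ as $R\to\infty$,
$$\begin{aligned}
R^{1-2a}\pi_R&\to|y|^{2a-2}dy\,d\la&&\text{if }a>\tfrac12,\\
(\log R)^{-1}\pi_R&\to2\,\delta_0(dy)\,d\la&&\text{if }a=\tfrac12,\\
\pi_R&\to c_a\,\delta_0(dy)\,|\la|^{2a-1}d\la&&\text{if }a<\tfrac12 .
\end{aligned}$$
In the first case, the density is $|y|^{a-1}|y-\la/R|^{a-1}$, and translations are continuous in $L^2_{\rm loc}$. In the second case, for $\vp\in\cac_c(\R)$, we have $\int\vp(\la)|\la-\eta|^{-1/2}d\la=|\eta|^{-1/2}(\int\vp+o(1))$ as $|\eta|\to\infty$. So the integral of $\vp(\la)\1_{\{|y|\le\delta\}}$ against $\pi_R$ is $(2\int\vp+o(1))\log R$, for every $\delta>0$. In the third case, we use dominated convergence and $\int|\eta|^{a-1}|\la-\eta|^{a-1}d\eta=c_a|\la|^{2a-1}$.

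Now take the product over the $d$ coordinates. Since $a_1>\frac12$, the normalizing factors multiply to $G_0(R):=R^{2A-D-1}(\log R)^\ell$. The limit is a multiple of $\prod_{i\in J}|y_i|^{2a_i-2}dy_J\otimes\delta_0(dy_{J^c})\otimes\mu_*(d\la)$, which charges neither $\{y=0\}$ nor $\{|y|=1\}$. Testing against $\1_{\{|y|\le1\}}F(y/|y|,\la)$, we obtain, for some $c_1=c_1(H)>0$,
$$G(R):=\iint_{r\le R}F(\om,\la)\,\mu(d\eta)\mu(d\eta')=(c_1\bar F+o(1))\,G_0(R).$$
The integral of the lemma equals
$$\int_2^nr^{-2b}dG(r)=n^{-2b}G(n)+2b\int_2^nr^{-2b-1}G(r)\,dr+O(1).$$
We have $n^{-2b}G_0(n)\lesssim v_n$ and $\int_2^nr^{-2b-1}G_0(r)dr=v_n$. Hence $G$ can be replaced by $c_1\bar FG_0$, up to an error $o(v_n)$. Finally, $\int_2^nr^{-2b}dG_0(r)\sim(2A-D-1)v_n$, and $2A-D-1\ge2b>0$.
\end{proof}

\begin{proof}[Proof of $(ii\text{-}a)$]
Integration over the time frequencies gives
$$\iint|\ck|^2d\mu_0\,d\mu_0=\iint_{\R_+^2}h(u,\la)\overline{h(v,\la)}\,C_r(u,v)C_{r'}(u,v)\,du\,dv .$$
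Let $r\to\infty$ with $\la$ in a bounded set, so that $r-r'=\om\cdot\la+O(1/r)$. We insert Lemma \ref{lem:lin}$(3)$ and linearize the product of cosines. The term with frequency $r+r'$ tends to zero by the Riemann--Lebesgue lemma. We are left, uniformly in $(\om,\la)$, with
\begin{equation}\label{Kasym}
\iint|\ck|^2d\mu_0\,d\mu_0=r^{-2b}\Big(\frac{\pi^2}2F(\om,\la)+o(1)\Big),
\end{equation}
where
\begin{align*}
F(\om,\la)&:=\iint_{\R_+^2}h(u,\la)\overline{h(v,\la)}\,(u\wedge v)^2\cos\big((u-v)\om\cdot\la\big)\,du\,dv\\
&\phantom:=\sum_\pm\int_0^\infty y\,\Big|\int_y^\infty h(u,\la)e^{\pm iu\,\om\cdot\la}du\Big|^2dy .
\end{align*}
The function $F$ is continuous and decays rapidly in $\la$, and $\bar F=\E\jb{Z,\Phi}^2$ by Definition \ref{def:Z}.

Let $\vp\in\cac_c(\R^d;[0,1])$ be equal to $1$ on the unit ball, and let $R\ge1$. By \eqref{vn}, $\|\1_{\{k\ge R\}}\chi_n\ck\|^2\lesssim v_n/R$. On the support of $\vp(\la/R)$, and for large $n$, the function $\chi_n$ lies between $\1_{\{r\le n-C\}}$ and $\1_{\{r\le n\}}$ for some integer $C=C(R)$. Since $v_{n-C}\sim v_n$, we deduce from \eqref{Kasym} and Lemma \ref{lem:measure} that
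$$\frac1{v_n}\int\vp(\la/R)\chi_n|\ck|^2d\mu_H^{\otimes2}\longrightarrow\frac{\pi^2c_0}2\iint\vp(\la/R)F\,d\nu_*\,d\mu_* .$$
Letting $R\to\infty$ and using \eqref{moll}, we obtain the limit \eqref{varlim} with $c_H^2=\pi^2c_0$.

If $F(\om,\la)=0$, the second expression of $F$ shows that $h(\cdot,\la)=0$ on $\R_+$, and hence that $\hat\Phi(\cdot,\la)=(\partial_u^2+k^2)h(\cdot,\la)=0$. When $\Phi\ne0$, we thus have $F>0$ for all $\om$ and all $\la$ in a non-empty open set, so the limit is positive. Finally, $\E\jb{Y^n-\fc_n,\Phi}^2\ge\E\jb{Y^n,\Phi}^2\to\infty$, and Lemma \ref{lem:cw} applies.
\end{proof}

\subsection{Convergence in law}
Let $K_n$ be the Hilbert--Schmidt operator on $L^2(\mu_H)$ with kernel $m_n\ck$. This kernel is bounded by a constant times $\chi_n\jb k^{-d-1}g(\xi,r)g(\xi',r')$. We apply Schur's test with the function $g$, use Lemma \ref{lem:lin}$(1)$, and split the integral in $\eta'$ into unit cubes. This gives
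$$\|K_n\|_{\rm op}\lesssim\sup_\eta\int_{r'\le n}\jb{\eta+\eta'}^{-d-1}\jb{r'}^{-b}\mu(d\eta')\lesssim\sup_{|\eta|\le n}\jb\eta^{-b}\prod_{i=1}^d\jb{\eta_i}^{a_i-1}.$$
If $\eta_j$ is the largest coordinate in absolute value, the product is $O(\jb\eta^{A-1-\sum_{i\ne j}\min(1,a_i)})$. Moreover, $\sum_{i\ne j}\min(1,a_i)\ge\frac12\sum_{i\ne j}\min(1,2a_i)\ge D/2$. Since $v_n\to\infty$ and $v_n\gtrsim n^{4\al-D-1}$, we obtain
\begin{equation}\label{op}
\|K_n\|_{\rm op}^2\lesssim1+n^{4\al-D-2}=o(v_n).
\end{equation}

By diagonalization, $\jb{Y^n,\Phi}=\sum_j\ka_{n,j}(\mathcal N_{n,j}^2-1)$, where the $\mathcal N_{n,j}$ are independent standard Gaussian variables and $\max_j|\ka_{n,j}|=\|K_n\|_{\rm op}$. By \eqref{varlim} and \eqref{op}, $\sum_j\ka_{n,j}^4=o(v_n^2)$. Lyapunov's theorem then shows that $v_n^{-1/2}\jb{Y^n,\Phi}$ converges in law to $c_H\jb{Z,\Phi}$.

Given finitely many variables $\jb{\dot B,\Phi_j}$, project the kernel in both arguments onto the orthogonal complement of their span. The double integral becomes independent of these variables. The kernel changes by an operator of bounded rank, whose Hilbert--Schmidt norm is $O(\|K_n\|_{\rm op})=o(\sqrt{v_n})$. So the limit is independent of the $\jb{\dot B,\Phi_j}$. By linearity, the convergence is joint over finite families of test functions.

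Now let $s<s_*$ and $X^n:=v_n^{-1/2}\jb\nabla^sY^n$. By \eqref{incr} and \eqref{vn}, $\E|X^n(z)-X^n(z')|^2\lesssim|z-z'|^{2\theta}$ for some $\theta>0$. As in Section \ref{sec:ia}, hypercontractivity and Kolmogorov's criterion apply. They show that $(X^n)$ is tight for locally uniform convergence on $[0,T]\times\R^d$, and that $\sup_{n,x}\E\sup_{t\le T}|X^n(t,x)|^2<\infty$. Since $\jb{X^n,\Phi}=v_n^{-1/2}\jb{Y^n,\jb\nabla^s\Phi}$, the only possible limit is $c_H\jb\nabla^sZ$. The moment bound makes the contribution of $\{|x|>R\}$ to the $L^2(w\,dx)$ norm uniformly small as $R\to\infty$. The convergence in law therefore holds in $\cac([0,T];L^2(w\,dx))$, as required.

\subsection{Regularity of the limit}
Fix $t>0$. We write $(u\wedge v)^2=\int_0^{u\wedge v}2y\,dy$ in Definition \ref{def:Z} and use that $\nu_*$ is even. The stationary field $Z_t$ is then seen to have the spectral measure
$$\Sigma(d\la)=\Big(\int V(\om\cdot\la,|\la|)\,\nu_*(d\om)\Big)\mu_*(d\la),\qquad V(z,k):=\int_0^t2(t-u)|\ga_u(z,k)|^2du .$$
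Let $c=\min(1,\frac1{3t})$ and let $N$ be large. We use two lower bounds on $V$.

If $z=\om\cdot\la\in[N,2N]$ and $|\la-z\om|\le\sqrt{cN}$, then $0\le k-z\le c$, and \eqref{gamma+} gives $V\gtrsim N^{-2}$. For a unit vector $\om\in\R^J$, the measure $\mu_*$ is the product of the Lebesgue measure on $\R\om$ and a measure on $\om^\perp$ which is homogeneous of degree $D$. The above set of $\la$ thus has $\mu_*$-measure of order $N^{1+D/2}$.

On the other hand, $(\partial_u^2+k^2)\ga_u(z,k)=e^{izu}$. Test this identity against $\vp(u)e^{-izu}$, with $\vp\in\cd((0,t))$ of integral $1$. We get $V\gtrsim k^{-4}$ whenever $k\ge\max(1,|z|)$. Since $\mu_*$ is homogeneous of degree $D+1$, the two bounds yield
$$\Sigma(N\le|\la|\le3N)\gtrsim N^{D/2-1}+N^{D-3}\ge N^{-2s_*}.$$
Hence $\int\jb\la^{2s_*}\Sigma(d\la)=\infty$. The argument at the end of Section \ref{sec:ib} now shows that $Z_t$ is almost surely nowhere $\ch^{s_*}$. This completes the proof of Theorem \ref{thm:main}.

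\appendix
\section{Counterterms that cancel the nonlinearity}

We prove Proposition \ref{prop:nonlin} by using the counterterm as a control. Producing new effective terms with short and large controls is a classical device of geometric control theory (see e.g.\ \cite{AS}). Step 3 below is the averaging mechanism of Kapitza's pendulum \cite{Ka}.

Fix $n$, and set $\phi:=\vp\dot B^n$, where $\vp\in\cd(\R^d)$ equals $1$ on $\{|x|\le n\}$. Almost surely, $\phi$ is a smooth function of $t\in[0,n]$ with values in $\ch^\infty:=\bigcap_j\ch^j$. Let $\psi:=\cg*[\1_{\R_+}\phi]$. For a bounded function $q$ of time, consider the problem
\begin{equation}\label{control}
y''=\Delta y+q(t)y+y^2+\phi,\qquad y(0)=y'(0)=0 .
\end{equation}
For $j>\frac d2+1$, it is locally well-posed in $\ch^j\times\ch^{j-1}$, with persistence of regularity and with continuous dependence on the data and on $q\in L^1$. If $q\in\cd((0,n))$, then $u^n:=y+q/2$ solves \eqref{renorm} on the cone, with $c_n:=q^2/4-q''/2$.

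We will find a deterministic $q\in\cd((0,n))$ with $\|q\|_{\ch^{-2}(\R)}\le\frac1n$ such that, with probability at least $1-\frac1n$, the solution $y$ exists on $[0,n]$ and satisfies $\|y-\psi\|_{L^1([0,n];L^2)}\le\frac1n$. This is enough. Indeed, $\psi$ coincides on the cone with $\cg*[\1_{\R_+}\dot B^n]$, whose pairing with $\Phi$ converges to $\jb{\Psi,\Phi}$ in mean square.

Each of the approximations below converges for every realization of $\phi$, and hence in probability. Their parameters can therefore be fixed one after the other, in a deterministic way.

\smallskip
\noindent\textit{Step 1: cancellation by kicks.} Let $y_\delta$ solve \eqref{control} with $q=0$, except that at each time $l\delta\in(0,n)$, $l\in\mathbb N$, the velocity $y_\delta'$ jumps by $-\delta y_\delta^2$. If $U$ denotes the free wave group, then $(y_\delta-\psi,y'_\delta-\psi')(t)$ is the difference between the integral over $[0,t]$ of $u\mapsto U(t-u)(0,y_\delta(u)^2)$ and its Riemann sum of step $\delta$. The derivative of this continuous function is $U(t-u)(-y_\delta^2,2y_\delta y'_\delta)$. So the difference is $O(\delta)$ in $\ch^j\times\ch^{j-1}$, as long as $(y_\delta,y_\delta')$ stays bounded in that space. By a continuity argument, $y_\delta$ exists on $[0,n]$ for small $\delta$, and $y_\delta\to\psi$ in $\cac([0,n];\ch^j)$ as $\delta\to0$.

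\smallskip
\noindent\textit{Step 2: realization of a kick.} Fix $\delta$, and set $\om_1:=(3\delta/4)^{1/3}\ep^{-4}$ and $\om_2:=\ep^{-3}$. Starting from each kick time, let $q$ take the values $-\om_1^2,-\om_2^2,-\om_1^2$ on three consecutive intervals of lengths $\frac\pi{2\om_1},\frac\pi{\om_2},\frac\pi{2\om_1}$. Let $q=0$ elsewhere.

Consider one such pulse, whose length is $O(\ep^3)$. Let $\theta_1,\theta_2$ solve $\theta''=q\theta$ with initial data $(1,0)$ and $(0,1)$. Counting the time $\tau$ from the start of each of the three intervals, these solutions are
$$\theta_1:\ \cos\om_1\tau,\ -\frac{\om_1}{\om_2}\sin\om_2\tau,\ \sin\om_1\tau,\qquad\qquad\theta_2:\ \frac{\sin\om_1\tau}{\om_1},\ \frac{\cos\om_2\tau}{\om_1},\ -\frac{\cos\om_1\tau}{\om_1}.$$
Both return to their initial data at the end of the pulse. Moreover, $|\theta_1|\lesssim\ep^{-1}$, $|\theta_2|\lesssim\ep^4$ and
$$\int\theta_1^3=\frac4{3\om_1}-\frac{4\om_1^3}{3\om_2^4}\longrightarrow-\delta\qquad\text{as }\ep\to0 .$$
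Write $(y,y')=z_1(\theta_1,\theta_1')+z_2(\theta_2,\theta_2')$. Then $z=(z_1,z_2)$ satisfies
\begin{equation}\label{z}
z_1'=-\theta_2(\Delta y+y^2+\phi),\qquad z_2'=\theta_1(\Delta y+y^2+\phi).
\end{equation}

Assume that the data at the start of the pulse converge in $\ch^\infty\times\ch^\infty$ to some $(y_0,y_1)$ as $\ep\to0$. Fix $j>\frac d2+1$ and a large constant $C_0$, and work on the part of the pulse before $\|z\|_{\ch^j}$ reaches $C_0$. There, $\|y\|_{\ch^j}\lesssim\ep^{-1}$. On each of the three intervals, and for every $j'\ge0$, the energy $\mathcal E:=(\|y'\|_{\ch^{j'}}^2+\|\nabla y\|_{\ch^{j'}}^2+|q|\,\|y\|_{\ch^{j'}}^2)^{1/2}$ satisfies $\mathcal E'\lesssim\ep^{-1}\mathcal E+1$, because $\|y^2\|_{\ch^{j'}}\lesssim\|y\|_{L^\infty}\|y\|_{\ch^{j'}}$. It starts at $O(\ep^{-4})$, and the changes of $q$ multiply it by $O(\ep^{-1})$ in total. Thus $\mathcal E\lesssim\ep^{-5}$ and $\|z\|_{\ch^{j'}}\lesssim\ep^{-9}$. Interpolating between $\ch^j$ and $\ch^{j+36}$, we get $\|z\|_{\ch^{j+2}}\lesssim\ep^{-1/2}$.

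It follows that $\Delta y$ and $\phi$ contribute $O(\ep^{1/2})$ to $z$ in \eqref{z}. Since $\int|\theta_1|^3\lesssim1$, we obtain, in $\ch^j$ and uniformly in time,
$$z_1(t)=y_0+o(1),\qquad z_2(t)=y_1+y_0^2\int^t\theta_1^3+o(1).$$
If $C_0$ is large enough in terms of $(y_0,y_1)$ and $\delta$, it is never reached for small $\ep$. The solution then exists throughout the pulse, and $\int\|y\|_{L^2}dt=O(\ep^2)$ over the pulse. As $j$ is arbitrary, the final data converge to $(y_0,y_1-\delta y_0^2)$ in $\ch^\infty\times\ch^\infty$. By induction over the finitely many pulses, $y\to y_\delta$ in $L^1([0,n];L^2)$ as $\ep\to0$.

\smallskip
\noindent\textit{Step 3: making the control weakly small.} The control of Step 2 is non-positive. By continuous dependence on $q\in L^1$, we may replace it with $-m^2$ for some $m\in\cd((0,n))$. Now set $p_R(t):=\sqrt2\,m(t)\cos(Rt)$ and take $q:=p_R'$, which tends to $0$ in $\ch^{-2}(\R)$ as $R\to\infty$. With $\tilde y:=y'-p_Ry$, equation \eqref{control} becomes
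$$y'=\tilde y+p_Ry,\qquad\tilde y'=\Delta y+y^2+\phi-p_R\tilde y-p_R^2y .$$
The coefficients are bounded, and $p_R\to0$ and $p_R^2\to m^2$ weakly-$*$ in $L^\infty$. Insert into the Duhamel form of this system the solution of \eqref{control} associated with $-m^2$, together with its velocity. By the Riemann--Lebesgue lemma, the error tends to $0$ in $\cac([0,n];\ch^j\times\ch^{j-1})$. By Gronwall's lemma, $y$ exists on $[0,n]$ for large $R$ and converges to that solution. This gives the required control $q$, and proves Proposition \ref{prop:nonlin}. \qed

\end{document}
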